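\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\cms}{~{\rm cm^3\,s^{-1}}}

\begin{document}

\title{Optimal bound on the gamma-ray line and a loop-induced thermal relic
in the Higgs triplet model with singlet scalar dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Higgs triplet model with a real singlet dark matter $S$, loops of
charged scalars heavier than $S$ produce a gamma-ray line. We calculate all the
two-body annihilation amplitudes induced by a degenerate triplet at one loop,
with their full mass dependence and their interference with the Higgs portal.
For every $m_S\geq130$ GeV we derive the least upper bound on the branching ratio
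of $SS\to\gamma\gamma$ over the couplings and the triplet mass. It falls from
$21.8\%$ at 130 GeV to $10.4\%$ at large mass, and a 130 GeV thermal relic has
$\sv_{\gamma\gamma}\leq4.8\times10^{-27}\cms$. The same loops can supply the whole
thermal cross section when Higgs exchange with nucleons is tuned to zero. The
model can therefore satisfy the LZ limit without a resonance or annihilation into
triplets, and with triplets as heavy as 1 TeV. In this case the line is bounded
from below, and it is fixed by the two masses and the LHC diphoton Higgs rate.
We also find that the ratio of the $\gamma Z$ and $\gamma\gamma$ cross sections at
130 GeV lies between 0.21 and 0.30, instead of the value 0.76 given earlier.
\end{abstract}

\maketitle

\section{Introduction}

The feature at 130 GeV found in the Fermi LAT data in 2012 \cite{line} has not been
confirmed, and no significant line appears in 17 years of data \cite{fermi}.
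H.E.S.S. now limits the line cross section to $2.3\times10^{-28}\cms$ for a dark
matter (DM) mass of 1 TeV and an Einasto profile \cite{hess}. This is one per cent of
the thermal value $\sv_0\simeq2.2\times10^{-26}\cms$ \cite{steigman}. To use such
limits, one needs to know what fraction of the annihilations can end in two photons.

Wang and Han \cite{wh} added a real singlet $S$ to the Higgs triplet model and
showed that the $H^{\pm\pm}$ and $H^\pm$ loops can give
$\sv_{\gamma\gamma}\sim10^{-27}\cms$ for $m_S=130$ GeV and triplet masses of
140--180 GeV. In their analysis of this model (HTMD), the line, the relic density
and the rate of $h\to\gamma\gamma$ are controlled by three separate couplings.
The relic density comes from the tree-level Higgs portal, which predicts a
DM-nucleon cross section of $1.2\times10^{-45}~{\rm cm}^2$. This is more than a
hundred times the LZ limit \cite{lz}. Away from the Higgs resonance, the minimal
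portal survives only in the multi-TeV range \cite{eh}. Known remedies are
annihilation into lighter triplets \cite{dev}, or into charged states slightly
heavier than the DM \cite{forbidden}.

Several works have studied the other effects of the charged loops. Loop-induced
annihilation into gauge bosons was considered for a colored scalar in
Ref.~\cite{cline}, for large electroweak multiplets in Ref.~\cite{kopp}, and with
contact operators in Ref.~\cite{rayleigh}. Closest to the present work, Fan and
Reece \cite{fr} pointed out that the loops generate a Higgs portal coupling. They
estimated it at leading logarithm and found a tension with direct detection, without
imposing the relic density. It is also known that direct detection can be evaded by a
momentum-dependent portal \cite{deriv}, or by an $SShh$ coupling independent of the
$SSh$ one \cite{nonlinear}. Lower limits on lines follow from unitarity cuts
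\cite{aack}, but a loop of heavier particles has no such cut.

In this paper we treat all the channels together, in the setting of
Ref.~\cite{wh} and for any $m_S\geq130$ GeV. We obtain the ratio
\beq
\N=\sigma_{\rm tot}/\sigma_{\gamma\gamma}
\eeq
and find its exact infimum, which gives the largest line fraction the model can
have. We then show that the triplet itself generates both interactions of
Refs.~\cite{deriv,nonlinear}, with enough strength to give the relic density.
To our knowledge, the optimal bound and this solution of the HTMD are new.
The results are analytic and hold at leading order in the loop expansion.

In Sec.~II we specify the model. The annihilation amplitudes, the relic density
and direct detection are treated in Sec.~III. The bounds on the lines are derived
in Sec.~IV and related to the diphoton Higgs rate in Sec.~V. Sec.~VI contains the
conclusion.

\section{The Higgs triplet model with a singlet scalar}

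We use the notation of Ref.~\cite{wh}. With the doublet $\Phi$, the $Y=2$ triplet
$\Delta$ and the $Z_2$-odd singlet $S$, the potential is
\bea
V&=&-m_\Phi^2\Phi^\dagger\Phi+\frac{\lambda}{4}(\Phi^\dagger\Phi)^2
+\left(M_\Delta^2+\lambda_1\Phi^\dagger\Phi+\kappa_2S^2\right){\rm Tr}\,\Delta^\dagger\Delta
\nonumber\\
&&+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2
+\lambda_4\Phi^\dagger\Delta\Delta^\dagger\Phi
+\left[\mu\,\Phi^Ti\tau_2\Delta^\dagger\Phi+{\rm h.c.}\right]\nonumber\\
&&+\frac{m_0^2}{2}S^2+\frac{\kappa_1}{2}S^2\Phi^\dagger\Phi+\frac{\kappa_s}{4}S^4 .
\eea
As in Ref.~\cite{wh}, we set $\lambda_4=0$ and take a small triplet expectation value
$v_t$. We drop the terms suppressed by $v_t$, which is accurate for
$v_t\sim10^{-3}$ GeV except on the narrow pole of the heavy CP-even scalar.
The triplet then consists of three complex fields with $(Q,T_3)=(2,1),(1,0),(0,-1)$.
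In the unitary gauge their common squared mass is $m_\Delta^2+U$, where
\beq
m_\Delta^2=M_\Delta^2+\frac{\lambda_1}{2}v_d^2,\qquad
U=\kappa_2S^2+\lambda_1\left(v_dh+\frac{h^2}{2}\right).
\eeq
For such $v_t$ the main decay of $H^{\pm\pm}$ is to $W^\pm W^\pm$. ATLAS excludes masses
of 200--350 GeV in this mode, and a recast extends the limit to about 420 GeV \cite{hpp}.

Unless otherwise stated, the squared center-of-mass energy lies in the range
\beq
(260~{\rm GeV})^2\leq s\leq4m_\Delta^2 ,\label{range}
\eeq
with $s=4m_S^2$ in the Galaxy. We write $x_i=m_i^2/s$ and $\beta_i=\sqrt{1-4x_i}$,
and set $\beta_i=0$ for a closed channel. Note that $x_W<x_Z<1/8$.
The inputs are $\alpha=1/128$, $s_W^2=0.231$, $v_d=246$ GeV and
$(m_W,m_Z,m_h,m_t)=(80.4,\,91.2,\,125,\,173)$ GeV. The other fermion masses are neglected.

The relic density requires a small portal coupling, so we count $\kappa_1$ as a
quantity of one-loop size. The leading amplitudes are then the tree diagrams linear
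in $\kappa_1$ and the triplet loops with one $\kappa_2$ vertex. Diagrams with two
$\kappa_2$ vertices begin at two loops.

\section{Relic density and direct detection at one loop}

\subsection{Calculation of the annihilation amplitudes}

Let $p_1$ and $p_2$ be the final momenta. For Feynman parameters with
$y_1+y_2+y_3=1$, we write $\int_y=\int dy_1dy_2$ and
\beq
D_{ab}=m_\Delta^2-y_1y_2s-y_3(y_1m_a^2+y_2m_b^2).
\eeq
The loop functions are
\bea
&&B(s)=-\int_0^1dy\,\ln\left[1-y(1-y)\frac{s}{m_\Delta^2}\right],\qquad
C=2\int_y\frac{1}{D_{hh}},\nonumber\\
&&I_{ab}=\int_y\frac{y_1y_2}{D_{ab}},\qquad
J_V=2\int_y\frac{y_1(1-2y_1)}{D_{VV}} .
\eea
In terms of $z=s/4m_\Delta^2$,
\beq
B=2-2\sqrt{\frac{1-z}{z}}\,\arcsin\sqrt z,\qquad
\E(s)\equiv2sI_{\gamma\gamma}=\frac{\arcsin^2\sqrt z}{z}-1 .
\eeq

The triplet contributes
$\frac{3}{32\pi^2}(m_\Delta^2+U)^2\left[\ln\frac{m_\Delta^2+U}{\mu_R^2}-\frac32\right]$
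to the effective potential, where $\mu_R$ is the $\overline{\rm MS}$ scale.
The $U^2$ and $U^3$ terms are the bubble and triangle diagrams at zero momentum.
Restoring the momenta replaces $\ln m_\Delta^2$ by $\ln m_\Delta^2-B(s)$ in the first,
and $1/m_\Delta^2$ by $C$ in the second. In both the $SSh$ and $SShh$ vertices,
$\kappa_1$ therefore becomes
\beq
\kappa(s)=\kappa_0-\frac{3\kappa_2\lambda_1}{8\pi^2}B(s),\qquad
\kappa_0=\kappa_1(\mu_R)+\frac{3\kappa_2\lambda_1}{8\pi^2}\ln\frac{m_\Delta^2}{\mu_R^2}.
\label{kappa}
\eeq
We use $\kappa_0$, which is independent of $\mu_R$ at this order, as the free parameter.
Adding the contact term, the $h$ exchange and the triangle gives
\beq
-\M_{hh}=\kappa(s)\,\frac{s+2m_h^2}{s-m_h^2}+\frac{3\kappa_2\lambda_1^2v_d^2}{8\pi^2}\,C .
\label{mhh}
\eeq
The top channel proceeds only by $h$ exchange,
\beq
\sigma_{t\bar t}\,v=\frac{3\kappa(s)^2m_t^2\beta_t^3}{4\pi(s-m_h^2)^2}.\label{tt}
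\eeq
The $\gamma h$ and $Zh$ amplitudes vanish, since the two orientations of a loop with
one vector leg cancel.

For two vectors we use the real fields $\gamma$, $Z$, $W^1$ and $W^2$. The trace of
their two coupling matrices over the triplet is $5e^2r_{ab}$, with $r_{\gamma\gamma}=1$ and
\beq
r_{\gamma Z}=\frac{2-5s_W^2}{5s_Wc_W}=0.4010,\quad
r_Z=\frac{2-4s_W^2+5s_W^4}{5s_W^2c_W^2}=1.5118,\quad
r_W=\frac{2}{5s_W^2}=1.7316 .
\eeq
A single index $V$ stands for $VV$. With $d(k)=k^2-m_\Delta^2$, the two triangles and
the seagull diagram sum to
\beq
i\M^{\rm loop}_{ab}=20e^2r_{ab}\kappa_2\int\frac{d^nk}{(2\pi)^n}\,
\frac{4(k\cdot\epsilon_1)(k\cdot\epsilon_2)-d(k)\,\epsilon_1\cdot\epsilon_2}
{d(k)\,d(k+p_1)\,d(k-p_2)} .
\eeq
Shifting $k$ by $P=y_1p_1-y_2p_2$ and integrating, we get the finite result
\beq
\M^{\rm loop}_{ab}=\frac{5\alpha r_{ab}\kappa_2}{\pi}\int_y
\frac{(D_{ab}-m_\Delta^2+P^2)\,\epsilon_1\cdot\epsilon_2
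+4y_1y_2(p_2\cdot\epsilon_1)(p_1\cdot\epsilon_2)}{D_{ab}} .
\eeq
Here $D_{ab}-m_\Delta^2+P^2=-4y_1y_2\,p_1\cdot p_2-\sum_{i=1,2}y_i(1-2y_i)p_i^2$.
We show below that the last sum integrates to zero for $\gamma Z$. Including the $h$
exchange, we have
\bea
\M_{ab}&=&-\frac{20\alpha r_{ab}\kappa_2}{\pi}I_{ab}
\left[(p_1\cdot p_2)(\epsilon_1\cdot\epsilon_2)-(p_2\cdot\epsilon_1)(p_1\cdot\epsilon_2)\right]
\nonumber\\
&&+\left[\frac{2\kappa(s)}{s-m_h^2}-\frac{5\alpha r_V\kappa_2}{\pi}J_V\right]
m_V^2\,\epsilon_1\cdot\epsilon_2 ,\label{mvv}
\eea
where the second line is present only for $WW$ and $ZZ$.

For a pair of identical particles $\sigma v=\beta\sum|\M|^2/16\pi s$, and for distinct
particles it is twice this. In particular
\beq
\sigma_{\gamma\gamma}v=\frac{a^2}{8\pi s},\qquad a=\frac{5\alpha\kappa_2}{\pi}\E(s),
\label{gg}
\eeq
in agreement with Ref.~\cite{wh}. We measure the other amplitudes in units of $a$, by defining
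\bea
&&\rho_{ab}=r_{ab}\frac{I_{ab}}{I_{\gamma\gamma}},\qquad
j_V=\frac{r_VJ_V}{4I_{\gamma\gamma}},\qquad b=\frac{B}{\E},\qquad c=\frac{sC}{\E},
\qquad\zeta=\frac{3}{40\pi\alpha}=3.056,\nonumber\\
&&u=\frac{\kappa_0/a-\zeta b\lambda_1}{1-x_h},\qquad
\chi=\frac{\zeta c\lambda_1^2v_d^2}{s+2m_h^2}\geq0 .\label{uchi}
\eea
For $VV$, the first bracket of Eq.~(\ref{mvv}) and $m_V^2\epsilon_1\cdot\epsilon_2$ take the
values $(-p_1\cdot p_2,\,-m_V^2)$ in each of the two transverse states, and
$(m_V^2,\,p_1\cdot p_2)$ in the longitudinal state. Only the transverse states contribute
to $\gamma Z$. Eqs.~(\ref{mhh}), (\ref{tt}) and (\ref{mvv}) then give
\bea
\N&=&1+2\rho_{\gamma Z}^2(1-x_Z)^3+w_tu^2+w_h(u+\chi)^2\nonumber\\
&&+\sum_{V=W,Z}n_V\beta_V\Big\{\big[(1-2x_V)\rho_V-2x_V(u-j_V)\big]^2\nonumber\\
&&\hspace{28mm}+\frac12\big[(1-2x_V)(u-j_V)-2x_V\rho_V\big]^2\Big\},\label{master}
\eea
where $n_W=2$ and $n_Z=1$. The coefficients of $u^2$ in the four massive channels are
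\beq
w_t=6x_t\beta_t^3,\qquad w_h=\frac{\beta_h}{2}(1+2x_h)^2,\qquad
w_V=\frac{n_V}{2}\beta_Vd_V,\label{weights}
\eeq
with $d_V=1-4x_V+12x_V^2$. We denote their sum by $w=w_t+w_h+w_W+w_Z$.

\subsection{Bounds on the loop functions}

We need three sets of inequalities, valid in the whole range (\ref{range}).

(i) Let $\eta=y_1+y_2$. Since $y_1y_2\leq\eta^2/4$, we have
$D_{\gamma\gamma}\geq m_\Delta^2(1-\eta^2)$, and hence
\beq
0\leq D_{\gamma\gamma}-D_{VV}=\eta(1-\eta)m_V^2\leq\varepsilon_VD_{\gamma\gamma},\qquad
\varepsilon_V=\frac{m_V^2}{2m_\Delta^2}\leq2x_V .
\eeq
In the same way $D_{\gamma\gamma}\geq D_{\gamma Z}\geq(1-\varepsilon_Zy_2/\eta)D_{\gamma\gamma}$.
By convexity, the average of $(1-\varepsilon_Zy_2/\eta)^{-1}$ over $y_1\leftrightarrow y_2$
is at most $\frac12[1+(1-\varepsilon_Z)^{-1}]$. Therefore
\beq
1\leq\frac{\rho_V}{r_V}\leq\frac{1}{1-\varepsilon_V},\qquad
1\leq\frac{\rho_{\gamma Z}}{r_{\gamma Z}}\leq\frac{1-x_Z}{1-2x_Z}.\label{rho}
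\eeq

(ii) In $J_V$ put $y_1=y$ and $y_2=(1-y)\xi$. The weight becomes $y(1-y)(1-2y)$, which is
odd under $y\to1-y$. The denominator is
\beq
D_{VV}=D_0-(1-y)^2\xi(1-\xi)m_V^2,\qquad
D_0=m_\Delta^2-y(1-y)[\xi s+(1-\xi)m_V^2].
\eeq
Since $D_0$ is even, the integral with $D_0$ in place of $D_{VV}$ vanishes. This is the
statement used above for $\gamma Z$. For $y<1/2$, $D_{VV}$ is smaller at $y$ than at $1-y$,
so $J_V\geq0$. Subtracting the vanishing integral also gives
\beq
J_V=2m_V^2\int_y\frac{y_1y_2}{D_{VV}}\,\frac{y_3(1-2y_1)}{D_0}.
\eeq
Now $D_0/m_\Delta^2\geq(1-2y_1)^2+3y_1y_3\geq y_3(1-2y_1)$. The first step uses
$s\leq4m_\Delta^2$ and $m_V\leq m_\Delta$. The second is linear in $y_3$ and holds at
$y_3=0$ and $y_3=1-y_1$. Thus $J_V\leq4\varepsilon_VI_{VV}$, or
\beq
0\leq j_V\leq\varepsilon_V\rho_V .\label{jv}
\eeq

(iii) Expanding the integrands gives
\beq
\E=\sum_{n\geq1}e_nz^n,\qquad B=\sum_{n\geq1}\frac{n+1}{n}e_nz^n,\qquad
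e_n=\frac{2\cdot4^n(n!)^2}{(2n+2)!}.
\eeq
The ratio of two series with positive coefficients decreases with $z$ if the ratio of
the coefficients decreases with $n$ \cite{bk}. So $b$ decreases from $2$ at $z=0$ to
$2/(\pi^2/4-1)$ at $z=1$.

The function $C$ increases with $m_h$. At $m_h=0$ we have $sC=4z(1+\E)$. Its coefficients
divided by $e_n$ are $(2n+1)(2n+2)/n^2$, which decrease, so $c\geq\pi^2/(\pi^2/4-1)$.
At the other end, $m_h^2=s/4$, we have $p_1=p_2=p$. The identity
$d(k+p)+d(k-p)-2d(k)=2p^2$ reduces the triangle to bubbles, $sC=8[B(s)-B(s/4)]$.
The coefficient ratios are now $8(1-4^{-n})(n+1)/n\leq12$. Altogether
\beq
1.36<b\leq2,\qquad6.72<c\leq12 .\label{bc}
\eeq

\subsection{The spin-independent cross section}

Scattering on a nucleon probes the $SSh$ vertex at almost zero momentum transfer, so
\beq
\sigma^{SI}=\frac{\kappa_0^2f_N^2m_N^4}{4\pi m_h^4(m_S+m_N)^2},\qquad f_N\simeq0.3 .
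\eeq
At 130 GeV the LZ limit is below $10^{-47}~{\rm cm}^2$ \cite{lz}, which requires
$|\kappa_0|\lesssim4\times10^{-3}$. The $B$ and $C$ terms of Eqs.~(\ref{kappa}) and
(\ref{mhh}) do not enter. The first vanishes at zero momentum, and the second has two Higgs legs.

The operator $5\alpha\kappa_2S^2F_{\mu\nu}F^{\mu\nu}/48\pi m_\Delta^2$ also causes scattering
on the nuclear Coulomb field \cite{rayleigh}. With a Coulomb energy of about 0.4 GeV for
xenon, we estimate its effect to be equivalent to $|\kappa_0|\lesssim10^{-5}$ at the points below.

\subsection{Results and discussions}

The loops cannot be neglected in the relic density. For $m_S=130$ GeV and
$\kappa_0=\lambda_1=0$, Eqs.~(\ref{master}), (\ref{rho}) and (\ref{jv}) give $\N\geq5.36$.
For the line of $1.27\times10^{-27}\cms$ considered in Ref.~\cite{wh}, the loops alone thus
amount to more than $30\%$ of $\sv_0$.

Now set $\kappa_0=0$. Every amplitude is then proportional to $\kappa_2$, and $\N$ depends only
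on $m_S$, $m_\Delta$ and $\lambda_1$. In the $s$-wave approximation the relic condition is
$\sigma_{\rm tot}v=\sv_0$ at $s=4m_S^2$. Its solution is
\beq
\kappa_2=\frac{\pi}{5\alpha\E}\sqrt{\frac{32\pi m_S^2\sv_0}{\N}},\qquad
\sv_{\gamma\gamma}=\frac{\sv_0}{\N}.\label{solution}
\eeq
A more accurate treatment of freeze-out only rescales $\kappa_2$. Table~\ref{points} lists
three solutions. For these masses it is sufficient to use
$m_\Delta^2C\simeq1+\E+m_h^2/6m_\Delta^2$, $\rho_V\simeq r_V(1+2m_V^2/15m_\Delta^2)$,
$\rho_{\gamma Z}\simeq r_{\gamma Z}$ and $j_V\simeq0$. At point A the annihilation is almost
entirely to $hh$ through the triangle. At point C it comes mainly from $B(s)$.

\begin{table}[tb]
\caption{Thermal relics with $\kappa_0=0$, from Eq.~(\ref{solution}). Masses are in GeV and
$\sv_{\gamma\gamma}$ is in ${\rm cm^3s^{-1}}$. The diphoton rate is given by Eq.~(\ref{rgg}).}
\label{points}
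\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
 &$m_S$&$m_\Delta$&$\lambda_1$&$b$&$c$&$u$&$\chi$&$\N$&$\kappa_2$&$\sv_{\gamma\gamma}$&$R_{\gamma\gamma}$\\
\hline
A&130&1000&4&2.00&12.0&$-31.7$&359&$3.2\times10^4$&4.5&$6.8\times10^{-31}$&0.94\\
B&350&450&$-1$&1.79&10.3&5.65&3.7&104&3.8&$2.1\times10^{-28}$&1.08\\
C&1000&1200&3&1.74&9.8&$-16.0$&4.0&476&4.0&$4.6\times10^{-29}$&0.97
\end{tabular}
\end{ruledtabular}
\end{table}

These solutions do not rely on forbidden annihilation. Detailed balance gives
\beq
\sv_{SS\to\Delta\Delta^*}\simeq\frac{3\kappa_2^2\sqrt{m_\Delta^2-m_S^2}}{8\pi m_S^3}\,
e^{-2(m_\Delta-m_S)/T}.
\eeq
At $T=m_S/25$ this is $3\%$ of $\sv_0$ for C and below $1\%$ for A and B.

To check the potential, take $\mu_R=m_\Delta$, so that $\kappa_1=0$, and $\lambda_3=\kappa_s=0$.
With $X={\rm Tr}\,\Delta^\dagger\Delta$ and $\varphi=\Phi^\dagger\Phi-v_d^2/2$, it is, up to a constant,
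\beq
V=\frac{\lambda}{4}\varphi^2+\lambda_1\varphi X+\lambda_2X^2+m_\Delta^2X
+\frac{m_S^2}{2}S^2+\kappa_2S^2X,\qquad\lambda=0.516 .
\eeq
For A and C this is non-negative with $\lambda_2=0$, because $m_\Delta^2>\lambda_1v_d^2/2$.
For B it is non-negative with $\lambda_2=2$, because $\lambda_1^2<\lambda\lambda_2$. The
electroweak vacuum is thus the global tree-level minimum. The strongest scalar scattering
is among the singlet pairs $\Phi^\dagger\Phi$, $X$ and $SS$. Its matrix has diagonal entries
$(3\lambda/2,\,8\lambda_2,\,0)$, and the entries $\sqrt6\lambda_1$ and $\sqrt6\kappa_2$
connect $X$ to the other two states. At all three points the eigenvalues are below 21 in
magnitude, within the unitarity limit $8\pi$.

The solutions have two drawbacks, both of the kind noted in Ref.~\cite{fr}. First, no symmetry
protects $\kappa_0=0$. Compared with the running $3\kappa_2\lambda_1/4\pi^2$ of $\kappa_1$ per
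unit of $\ln\mu_R$, LZ requires a tuning of a few per cent for B and C, and of a few per
mille for A. Second, the couplings are as large as those used in Ref.~\cite{wh}, and they
become strong not far above $m_\Delta$. We have not calculated the two-loop corrections,
which may change the cross sections by tens of per cent.

\section{The $\gamma\gamma$ and $\gamma Z$ lines}

\subsection{The strongest possible $\gamma\gamma$ line}

We now let $\kappa_0$, $\kappa_2\neq0$, $\lambda_1$ and $m_\Delta$ be arbitrary. The portal can
interfere destructively with the loops, so the minimum of $\N$ is not at $\kappa_0=0$. Define
\bea
\N_0&=&1+2r_{\gamma Z}^2(1-x_Z)^3+\sum_Vn_Vr_V^2\beta_V(1-4x_V+6x_V^2),\nonumber\\
L&=&3\sum_Vn_Vr_V\beta_Vx_V(1-2x_V),\qquad\qquad\N_*=\N_0-\frac{L^2}{w}.
\eea
These depend only on $s$ and standard model parameters. Our main result is that, everywhere
in the range (\ref{range}),
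\beq
\N\;\geq\;\N_*+\frac{2w_hL}{w}\,\chi+w_h\left(1-\frac{w_h}{w}\right)\chi^2\;\geq\;\N_*,
\label{bound}
\eeq
and that $\N_*$ is the infimum of $\N$ at each $s$.

To prove it, we complete the square in each vector channel of Eq.~(\ref{master}),
\beq
\N=1+2\rho_{\gamma Z}^2(1-x_Z)^3+\sum_V\frac{n_V\beta_V^5}{d_V}\rho_V^2
+\sum_{i=W,Z,t,h}w_i(u-q_i)^2,\label{square}
\eeq
where
\beq
q_V=j_V+6x_V\psi_V\rho_V,\qquad\psi_V=\frac{1-2x_V}{d_V},\qquad q_t=0,\qquad q_h=-\chi .
\eeq
Let $\bar q_i$ be the values of $q_i$ at $\rho_V=r_V$ and $j_V=0$, with $\chi$ unchanged. Their
weighted mean is $\bar u=\sum w_i\bar q_i/w=(L-w_h\chi)/w$. By Eqs.~(\ref{rho}) and (\ref{jv}),
we have $q_V\geq\bar q_V$, and the $u$-independent terms of Eq.~(\ref{square}) are smallest
at $\rho=r$. In the last sum we use $y^2\geq y_0^2+2y_0(y-y_0)$ with $y=u-q_i$ and
$y_0=\bar u-\bar q_i$. The terms in $u-\bar u$ cancel, leaving
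\beq
\sum_iw_i(u-q_i)^2\geq\sum_iw_i(\bar u-\bar q_i)^2
+2\sum_Vw_V(\bar q_V-\bar u)(q_V-\bar q_V).\label{convex}
\eeq

It remains to show that $\bar q_V\geq\bar u$. For $x_V\leq1/8$ we have $1\leq\psi_V\leq1.12$.
The upper limit holds because $0.12-2.48x+13.44x^2$ has no real root. Since
$r_Zm_Z^2/r_Wm_W^2=1.123$, it follows that $1<\bar q_Z/\bar q_W<1.26$. Also $w_Z\leq1/2$,
and $w_h\geq\beta_h/2>0.137$ for $\sqrt s\geq260$ GeV. Hence
\beq
w(\bar q_W-\bar u)\geq w_h\bar q_W-w_Z(\bar q_Z-\bar q_W)>(0.137-0.130)\,\bar q_W>0 .
\eeq
The last term of Eq.~(\ref{convex}) is therefore non-negative. So $\N$ is at least its value at
$\rho=r$, $j_V=0$ and $u=\bar u$. This value is $\N_0+w_h\chi^2-(L-w_h\chi)^2/w$, which
proves Eq.~(\ref{bound}).

To see that the bound is optimal, take $\lambda_1=0$ and choose $\kappa_0$ so that $u=L/w$.
As $m_\Delta\to\infty$, Eqs.~(\ref{rho}) and (\ref{jv}) give $\rho_V\to r_V$ and $j_V\to0$.
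Likewise $\rho_{\gamma Z}\to r_{\gamma Z}$, and so $\N\to\N_*$.

At $\sqrt s=260$ GeV we have $\N_0=5.361$, $L=0.931$, $w=1.111$ and $w_h=0.294$, which give
$\N_*=4.58$. Other masses are shown in Table~\ref{ceiling}. If the last sum in
Eq.~(\ref{square}) is simply dropped, one obtains a weaker bound which holds for any
degenerate scalar multiplet, with its own traces $r_{ab}$.

\begin{table}[tb]
\caption{The least upper bound $1/\N_*$ on the $\gamma\gamma$ branching ratio, and the
resulting limit (\ref{thermal}) for a thermal relic.}
\label{ceiling}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$m_S$ (GeV)&130&200&400&$\gg m_Z$\\
\hline
$\N_*$&4.58&7.42&9.05&9.60\\
$1/\N_*$&21.8\%&13.5\%&11.0\%&10.4\%\\
$\sv_0/\N_*$ ($10^{-27}\,{\rm cm^3s^{-1}}$)&4.8&3.0&2.4&2.3
\end{tabular}
\end{ruledtabular}
\end{table}

The bound can be applied to a thermal relic without the $s$-wave approximation. We first
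note that $\N_*$ increases with $s$. Each mass-dependent term of $\N_0$ does so, and $L^2/w$
decreases for the following reasons. For $x_h\geq0.1$, no $w_i$ decreases with $s$, while $L$
decreases because $x\beta(1-2x)$ increases with $x$ for $x\leq1/8$. For $x_h\leq0.1$, no $sw_i$
decreases, while $sL^2$ decreases because $x_Z<0.054$ and $\sqrt x\,\beta(1-2x)$ increases with
$x$ in that range.

Let $s_0=4m_S^2$ and $F(s)=s\,\sigma_{\rm tot}v$, so that the thermal average is
$\sv_T=\langle F/4E_1E_2\rangle$ \cite{gg}. Since $\E/s$ also increases with $s$,
Eqs.~(\ref{gg}) and (\ref{bound}) give
\beq
F(s)\geq\N_*(s_0)\,\sv_{\gamma\gamma}\,\frac{s^2}{s_0},\label{rate}
\eeq
where $\sv_{\gamma\gamma}$ is the value today. Above the triplet threshold, the tree-level rate
$F=3\kappa_2^2\beta_\Delta/2\pi$ satisfies Eq.~(\ref{rate}) by itself whenever
$\beta_\Delta>3\times10^{-4}(s/s_0)^2$. The collisions which fail this condition have a
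negligible thermal weight at freeze-out. For isotropic momenta, the angular average of $s^2$ is
at least $4(m_S^2+E_1E_2)^2\geq4s_0E_1E_2$. Hence $\sv_T\geq\N_*(s_0)\sv_{\gamma\gamma}$ during
and after freeze-out. If the right-hand side exceeded $\sv_0$, $S$ would be underabundant.
A standard thermal relic which makes up all the DM thus obeys
\beq
\sv_{\gamma\gamma}\leq\frac{\sv_0}{\N_*(4m_S^2)} .\label{thermal}
\eeq
This includes the region of forbidden annihilation. The optimality shown above refers to the
branching ratio. To come close to Eq.~(\ref{thermal}) one also needs a large $\kappa_2$.

\subsection{A lower limit on the $\gamma\gamma$ line}

For the solutions with $\kappa_0=0$, the line cannot be made arbitrarily weak at fixed
$\lambda_1$, however heavy the triplet is. Eq.~(\ref{master}) is the squared length of a vector
which is affine in $u$ and $\chi$, so
\beq
\sqrt\N\leq\sqrt{\N|_{u=\chi=0}}+\sqrt w\,|u|+\sqrt{w_h}\,\chi .
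\eeq
By Eqs.~(\ref{rho}), (\ref{jv}) and $\beta\leq1-2x$, each $VV$ term at $u=0$ is at most
$n_Vr_V^2g(x_V)/(1-2x_V)$, where $g(x)=(1-2x+4x^2)^2+8x^2(1-x)^2$. The function $g$ is convex,
and checking $x=0$ and $x=1/8$ shows that $g\leq1.01(1-2x)$ between them. The $\gamma Z$ term is
at most $2r_{\gamma Z}^2$, since $(1-x)^5\leq(1-2x)^2$ in this interval. Thus
$\N|_{u=\chi=0}<9.7$. The maxima of $w_h$ and $w_t$ are at $x=0.1$, and give $w<2.34$. Using
Eqs.~(\ref{bc}) and (\ref{solution}), we find
\beq
\sv_{\gamma\gamma}\geq\sv_0\left[3.12+\frac{9.4\,|\lambda_1|}{1-m_h^2/4m_S^2}
+6.5\,\frac{\lambda_1^2v_d^2}{m_S^2}\right]^{-2}.\label{floor}
\eeq
Like Eq.~(\ref{solution}), this assumes the $s$-wave approximation and negligible forbidden
annihilation.

At $m_S=1$ TeV, Eq.~(\ref{floor}) and the H.E.S.S. limit \cite{hess} exclude all these solutions
with $|\lambda_1|<0.68$, for an Einasto profile. Point C is allowed. Its combined line strength
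$\sv_{\gamma\gamma}+\frac12\sv_{\gamma Z}=5.4\times10^{-29}\cms$ is a factor of four below the
limit, and its total cross section is below the H.E.S.S. limit on the $WW$ continuum
\cite{hesscont}. The line of point B and the continuum of point A may be close to present
sensitivities. Their status depends on the halo model, and we do not settle it here.

\subsection{The $\gamma Z$ line}

The second term of Eq.~(\ref{master}) is the ratio of the two line cross sections.
Eq.~(\ref{rho}) gives
\beq
2r_{\gamma Z}^2(1-x_Z)^3\leq\frac{\sv_{\gamma Z}}{\sv_{\gamma\gamma}}
\leq2r_{\gamma Z}^2\frac{(1-x_Z)^5}{(1-2x_Z)^2}.
\eeq
For $m_S=130$ GeV the ratio lies between 0.216 and 0.294 for all couplings and all
$m_\Delta\geq m_S$. It tends to 0.32 for heavy DM. The value 0.76 of Ref.~\cite{wh} differs for
two reasons. The coupling ratio $\cot2\theta_W$ used there applies to $H^{\pm\pm}$, whereas
$H^\pm$ has $T_3=0$ and contributes with the opposite sign. In addition, the amplitude and the
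phase space together give the third power of $1-x_Z$.

\section{Correlation with the LHC diphoton Higgs rate}

For a degenerate triplet, the known one-loop width \cite{hgg} gives the rate relative to the
standard model as
\beq
R_{\gamma\gamma}=\left[1-\frac{10\lambda_1v_d^2}{6.49\,m_h^2}\,\E(m_h^2)\right]^2
\simeq\left[1-\lambda_1\left(\frac{88~{\rm GeV}}{m_\Delta}\right)^2\right]^2,\label{rgg}
\eeq
where 6.49 is the sum of the $W$ and top amplitudes. The coupling $\lambda_1$ also enters $\chi$,
and this contribution to the annihilation cannot be cancelled in all channels by a choice of
$\kappa_1$. At $m_S=130$ GeV, Eq.~(\ref{bc}) gives $\chi\geq12.57\lambda_1^2$, and
Eq.~(\ref{bound}) becomes
\beq
\N\geq4.57+6.1\lambda_1^2+34\lambda_1^4 .
\eeq
In the $s$-wave approximation, a thermal relic with a line of $1.27\times10^{-27}\cms$ has
$\N<17.33$. This requires $|\lambda_1|<0.73$, and so $R_{\gamma\gamma}<1.76$ for
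$m_\Delta\geq140$ GeV. On the branch $\lambda_1>4$ of Ref.~\cite{wh}, the line is below
$2.5\times10^{-30}\cms$. The line and the diphoton rate therefore cannot be adjusted
independently.

For $\kappa_0=0$ the correlation becomes a prediction. We take the branch on which the
$h\gamma\gamma$ amplitude has its standard model sign. Eq.~(\ref{rgg}) then fixes $\lambda_1$,
and Eqs.~(\ref{master}) and (\ref{solution}) give the line in terms of $m_S$, $m_\Delta$ and
$R_{\gamma\gamma}$, with no free coupling. For $m_S^2\gg v_d^2,\,|\lambda_1|v_d^2$,
Eq.~(\ref{master}) reduces to $\N=9.60+2\zeta^2b^2\lambda_1^2$, so that
\beq
\sv_{\gamma\gamma}\simeq\frac{\sv_0}
{9.6+18.7\,b^2\left(1-\sqrt{R_{\gamma\gamma}}\right)^2(m_\Delta/88~{\rm GeV})^4},
\qquad1.36<b\leq2 .
\eeq
At fixed masses, a diphoton rate closer to the standard model value implies a brighter line,
so the two searches constrain these solutions from opposite sides. The rates in
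Table~\ref{points} are within about two standard deviations of each of the measurements
$1.04^{+0.10}_{-0.09}$ by ATLAS and $1.12\pm0.09$ by CMS \cite{lhc}.

\section{Conclusion}

We have calculated the complete leading-order annihilation of the singlet DM in the HTMD, for a
degenerate triplet heavier than the DM. For each $m_S\geq130$ GeV, the $\gamma\gamma$ branching
ratio has the least upper bound $1/\N_*$, which is $21.8\%$ at 130 GeV and $10.4\%$ at large mass.
The line of a thermal relic is then limited to $4.8\times10^{-27}\cms$ and
$2.3\times10^{-27}\cms$, respectively. The $\gamma Z$ line at $m_S=130$ GeV is about three times
weaker than previously found.

Although LZ excludes the tree-level solution of Ref.~\cite{wh}, the triplet loops can give the
relic density by themselves, at the price of large couplings and a tuned portal at zero momentum.
The line is then bounded from below and is determined by the masses and $R_{\gamma\gamma}$.
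An example with $m_S=1$ TeV lies a factor of four below the H.E.S.S. limit. We have not treated a
split triplet, two-loop corrections, or the Coulomb resonances very close to $m_\Delta=m_S$.

\end{document}
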